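\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\uY}{\underline Y}

\begin{document}

\title[Blowup near sign-changing solutions for every exponent]{Blowup near sign-changing stationary solutions of the nonlinear heat equation in the disc, for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a radial sign-changing stationary solution of
\[
v_t-\Delta v=|v|^{p-1}v
\]
in the unit disc, with Dirichlet boundary condition. We show that the solution starting from $\lambda u$ blows up in finite time whenever $\lambda\ne1$ is close enough to $1$. This holds for every $p>1$ and every number of nodal regions; it was known only for $p$ above a threshold depending on that number. For two nodal regions we prove the same in balls of any dimension $N\ge2$ and for all subcritical $p$. In this whole range, therefore, the initial values of global solutions do not form a star-shaped set. The proof compares the linearized operator at $u$ with its one-dimensional counterpart.
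\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem
\begin{equation}\label{NLH}
\begin{cases}
v_t-\Delta v=|v|^{p-1}v&\text{in }\Omega\times(0,T),\\
v=0&\text{on }\partial\Omega\times(0,T),\\
v(0)=v_0&\text{in }\Omega,
\end{cases}
\end{equation}
where $\Omega$ is the unit ball of $\R^N$ and $1<p<p_S$. Here $p_S=(N+2)/(N-2)$ if $N\ge3$ and $p_S=\infty$ if $N\le2$. The initial value belongs to the space $C_0(\Omega)$ of continuous functions on $\overline\Omega$ that vanish on $\partial\Omega$. If $T_{v_0}$ denotes the maximal existence time, this space is the union of
\[
\G=\{v_0:\ T_{v_0}=\infty\}\qquad\text{and}\qquad\B=\{v_0:\ T_{v_0}<\infty\}.
\]
Small multiples of a nonzero function lie in $\G$ and large multiples lie in $\B$. For a nonnegative function the comparison principle allows only one transition between the two behaviors, so the nonnegative part of $\G$ is star-shaped with respect to $0$.

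This may fail for sign-changing data. The known examples are multiples of solutions of the Lane--Emden problem
\begin{equation}\label{LE}
-\Delta u=|u|^{p-1}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
For each $K\ge1$, let $u_{p,K}$ be the unique radial solution of \eqref{LE} which has $K$ nodal regions and is positive at the origin. Clearly $u_{p,K}\in\G$. Cazenave, Dickstein and Weissler \cite{CDW1} discovered that nevertheless $\lambda u_{p,K}\in\B$ for all $\lambda\ne1$ close to $1$, provided $K\ge2$, $N\ge3$ and $p$ is close to $p_S$. They later obtained the same conclusion for $N=3$ and $p$ close to $1$ \cite{CDW2}. Dickstein, Pacella and Sciunzi \cite{DPS} proved it for $N=2$ and $p>p^*(K)$, and noted that their argument does not give a threshold independent of $K$. Nonradial solutions and other domains were treated in \cite{MPS} for $p$ close to $p_S$, in \cite{DI} for $N=2$ and large $p$, and in \cite{IMP} for $p=p_S$ in domains with a small hole. For $N=1$ the phenomenon does not occur, since then $\lambda u_{p,K}\in\G$ whenever $|\lambda|\le1$.

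Each of these blowup results is proved by passing to a limit problem, and so gives no information on a prescribed subcritical exponent, such as $p=3$ in dimension two or three. Our main result removes the restriction on the exponent.

\begin{thm}\label{main}
Assume that one of the following holds:
\begin{itemize}
\item[a)] $N=2$, $p>1$ and $K\ge2$;
\item[b)] $N\ge3$, $1<p<p_S$ and $K=2$.
\end{itemize}
Then there is $\varepsilon=\varepsilon(N,p,K)>0$ such that
\[
\lambda u_{p,K}\in\B\qquad\text{for }0<|\lambda-1|<\varepsilon.
\]
In particular, for every $N\ge2$ and every $1<p<p_S$, the set $\G$ is not star-shaped with respect to $0$, and hence is not convex.
\end{thm}

Part a) covers all radial sign-changing solutions in the disc: the theorem of \cite{DPS} holds with $p^*(K)=1$ for every $K$.

Like the earlier works, we rely on a criterion of Cazenave, Dickstein and Weissler \cite{CDW1}. We quote it in the form given in \cite[Proposition 1.2]{DPS}.

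\begin{prop}\label{base}
Let $1<p<p_S$, let $u$ be a sign-changing solution of \eqref{LE}, and let $\varphi>0$ be a first Dirichlet eigenfunction of $L=-\Delta-p|u|^{p-1}$. If $\int_\Omega u\varphi\ne0$, then $\lambda u\in\B$ for all $\lambda\ne1$ sufficiently close to $1$.
\end{prop}

Theorem \ref{main} is thus reduced to an elliptic statement.

\begin{thm}\label{positive}
Under the assumptions of Theorem \ref{main}, let $\varphi>0$ be a first eigenfunction of the linearized operator at $u_{p,K}$. Then
\[
\int_\Omega u_{p,K}\,\varphi>0.
\]
\end{thm}

For large $p$ the central nodal region dominates this integral. As $p\to1$, instead, $u_{p,K}$ and $\varphi$ approach, after normalization, two orthogonal eigenfunctions of the Laplacian, so the contributions of the nodal regions cancel to leading order. We account for this cancellation by writing the integral as an alternating sum over the nodal radii, see \eqref{sum}.

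The terms of this sum are estimated with test functions of the form $G(|u|)$, where $G$ comes from the resolvent of the one-dimensional linearized operator. The main observation is that $G$ is convex. Because of this, the error made by ignoring the curvature term $(N-1)u'/r$ has a sign, which is determined by the decay of the energy of the radial equation. This already settles the case $K=2$. For $N=2$ and arbitrary $K$ we show that each negative term of the sum is dominated by the preceding one. This step uses the dimension, and we do not treat the case $N\ge3$, $K\ge3$. Apart from Proposition \ref{base}, the tools we borrow are classical: Pohozaev's identity, variables of Pr\"ufer type, Chebyshev's integral inequality and Khinchine's representation of monotone densities.

Section \ref{prelim} contains the estimates on the stationary solution. Section \ref{spectral} deals with the one-dimensional operator and its comparison with $L$. Theorems \ref{positive} and \ref{main} are proved in Section \ref{proofs}.

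\section{Preliminary results}\label{prelim}

We fix $K\ge2$, write $u=u_{p,K}$ as a function of $r=|x|$, and set
\[
\beta=p-1.
\]
Let $r_1<\dots<r_K=1$ be the zeros of $u$, $r_0=0$, and $I_i=(r_{i-1},r_i)$. Since $r^{N-1}u'$ is strictly monotone in $I_i$, the function $u$ has exactly one critical point $s_i\in\overline I_i$, and $s_1=0$. Define the energy $E$, the amplitude $M$ and the quantity $Y$ by
\begin{equation}\label{energy}
E=\frac{u'^2}2+\frac{|u|^{p+1}}{p+1}=\frac{M^{p+1}}{p+1},\qquad Y=M^\beta.
\end{equation}
They are strictly decreasing, because $E'=-(N-1)u'^2/r$. For a function of $r$, a subscript $j$ denotes its value at $r_j$ and a hat denotes its value at a critical point. Thus $M_j=M(r_j)$ and $\hat M_i=M(s_i)=\max_{\overline I_i}|u|$. We also put
\[
c_j=r_j^{N-1}|u'(r_j)|\quad(0\le j\le K),\qquad
\gamma_i=\frac{c_i}{c_{i-1}},\quad d_i=\log\frac{M_{i-1}}{M_i}\quad(2\le i\le K).
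\]
If $\langle\cdot\rangle$ denotes the mean value over the ball $\{|x|<r_1\}$, Pohozaev's identity reads
\begin{equation}\label{poho}
\Big(1-\frac{(N-2)(p+1)}{2N}\Big)\langle u^{p+1}\rangle=M_1^{p+1}.
\end{equation}

\emph{In the rest of this section $N=2$.} We shall often use the elementary inequalities
\begin{equation}\label{elem}
1-e^{-\tau}\le\frac{\tau}{1+\tau/2}\le\log(1+\tau),\qquad\tau\ge0.
\end{equation}

We first compare the two sides of a nodal annulus. Let $i\ge2$ and $0\le\rho<\hat M_i$. Denote by $r_-(\rho)<r_+(\rho)$ the two points of $\overline I_i$ where $|u|=\rho$, and set
\[
E_\pm=E(r_\pm),\qquad D_\pm=\frac{r_\pm}{|u'(r_\pm)|}.
\]
Define also
\begin{equation}\label{lowE}
\underline E_i=\frac{c_{i-1}+c_i}{c_{i-1}/E_{i-1}+c_i/E_i},
\end{equation}
and let $\underline M_i$, $\uY_i$ correspond to $\underline E_i$ as in \eqref{energy}.

\begin{prop}\label{levels}
For $2\le i\le K$ we have $\gamma_i>1$, and for $0\le\rho<\hat M_i$,
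\[
\frac{D_+}{D_-}\ge\frac{E_-}{E_+},\qquad
\underline E_i\le\frac{D_-E_-+D_+E_+}{D_-+D_+}\le\hat E_i.
\]
\end{prop}

\begin{proof}
Let $P_\pm=u'(r_\pm)^2=2E_\pm-\frac2{p+1}\rho^{p+1}$ and $c_\pm=D_\pm P_\pm$. Differentiating with respect to $\rho$ and using the equation, we find
\[
c_\pm'=-\rho^pD_\pm,\qquad E_\pm'=\pm\frac1{D_\pm},\qquad D_\pm'=\frac{\rho^pD_\pm\mp2}{P_\pm}.
\]
Since $P_->P_+$ and $r_-<r_+$, we have $D_-<D_+$. As $c_\pm\to0$ when $\rho\to\hat M_i$, it follows that $c_-<c_+$. This gives $\gamma_i>1$ and $D_+/D_-\ge P_-/P_+\ge E_-/E_+$. It also gives
\begin{equation}\label{product}
(\log D_-D_+)'=\rho^p\Big(\frac1{P_-}+\frac1{P_+}\Big)+\frac2{c_-}-\frac2{c_+}>0.
\end{equation}
Put $D=D_-+D_+$ and $c=c_-+c_+$. The weighted mean in the statement equals $\tilde E=\frac{\rho^{p+1}}{p+1}+\frac c{2D}$. From the identity
\[
c\Big(\frac{D_-}{P_-}+\frac{D_+}{P_+}\Big)=D^2+D_-D_+\frac{(P_--P_+)^2}{P_-P_+}
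\]
we obtain
\[
2D^2\tilde E'=\rho^pD^2-cD'=\frac{P_--P_+}{P_-P_+}\big[2c-\rho^pD_-D_+(P_--P_+)\big].
\]
The bracket is nonnegative, because by \eqref{product}
\[
\rho^pD_-D_+(P_--P_+)=2\rho^p(D_-D_+)(\rho)\int_\rho^{\hat M_i}\frac{D}{D_-D_+}\,d\tau\le2\int_\rho^{\hat M_i}\tau^pD\,d\tau=2c.
\]
So $\tilde E$ is nondecreasing. Finally, $\tilde E(0)=\underline E_i$, and $\tilde E\to\hat E_i$ as $\rho\to\hat M_i$.
\end{proof}

To compare different nodal regions we introduce the phase variables
\[
x=\frac{|u|}M,\qquad\sigma=\sqrt{1-x^{p+1}},\qquad\omega=\sqrt{\tfrac{p+1}2}\;rM^{\beta/2}\pm x\sigma.
\]
The upper sign is taken where $|u|$ increases, that is, on the arcs $J_{2i-2}=[r_{i-1},s_i]$, $i\ge2$. The lower sign is taken on the arcs $J_{2i-1}=[s_i,r_i]$, $i\ge1$. Let $t_k>0$ be the decrease of $\log M$ along $J_k$, so that $d_i=t_{2i-2}+t_{2i-1}$. Set
\[
C_j=\omega_jM_j=\tfrac{p+1}2c_j,\qquad b(x)=x\big(1+\tfrac\beta2x^{p+1}\big),\qquad a=\int_0^1\sigma\,dx.
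\]
We note that
\begin{equation}\label{ab}
\frac\pi4\le a\le\min\Big\{1,\frac\pi4\Big(1+\frac\beta{10}\Big)\Big\},\qquad
\int_0^x\sigma\ge ax,\qquad\int_0^xb\le\frac{p+1}{p+3}\,x^2.
\end{equation}
Indeed, $a$ is an increasing concave function of $p$, with value $\pi/4$ and derivative $\frac\pi{16}(2\log2-1)<\frac\pi{40}$ at $p=1$.

Since $u'^2=\frac2{p+1}M^{p+1}\sigma^2$, a direct computation gives
\begin{equation}\label{phaser}
\frac{rM'}M=-\frac{2\sigma^2}{p+1},\qquad rx'=\pm\frac{2\sigma\omega}{p+1},\qquad r\omega'=\frac{2\sigma}{p+1}(2\sigma\omega\mp b).
\end{equation}
As long as $\omega>0$, we may therefore use $x\in[0,1]$ as the variable on each arc, and then
\begin{equation}\label{phasex}
\frac{d\omega}{dx}=\pm2\sigma-\frac b\omega,\qquad
\frac{d\log M}{dx}=\mp\frac\sigma\omega,\qquad
\frac{d\log(\omega M^2)}{dx}=-\frac b{\omega^2}.
\end{equation}
We write $\omega^{(k)}(x)$ for $\omega$ on $J_k$, and for $k\ge2$ we define
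\[
a_k=\int_0^1\sigma(x)\exp\Big(\int_0^x\frac b{(\omega^{(k)})^2}\Big)dx.
\]

\begin{prop}\label{phase}
The following hold whenever the arcs involved exist.
\begin{itemize}
\item[i)] $\omega>0$ in $(0,1]$, $\omega\ge\omega_1\ge2$ in $[r_1,1]$, and $\hat M_i\le2M_i$ for all $i$.
\item[ii)] The sequences $t_k$ and $a_k$ are nonincreasing. If $k\ge2$ and $J_k$ has endpoints $r_j$ and $s_i$, then $C_j\sinh t_k=a_k\hat M_i$.
\item[iii)] $\gamma_i\le e^{d_i}$ and $e^{2d_i}\ge2e^{2t_{2i-2}}-1$ for $i\ge2$.
\item[iv)] $t_k\le2/11$ and $t_k\le2t_{k+2}$ for $k\ge4$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $\omega(s_i)\ge0$, as is the case for $i=1$. By \eqref{phaser}, $\omega$ is strictly increasing in $r$ on $J_{2i-1}$, and by \eqref{phasex} it gains at least $2a$ there. The function $w=(2-x)\sigma$ satisfies
\[
w\Big(\frac{dw}{dx}+2\sigma\Big)+b=2\big(1-(p+1)x^p+px^{p+1}\big)\ge0.
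\]
Hence $\omega-w$ is nonincreasing in $x$ wherever it is negative. It is nonnegative at $x=1$, so $\omega\ge w$ on the whole arc. Therefore $\omega_i\ge2$ and $t_{2i-1}\le\int_0^1(2-x)^{-1}dx=\log2$.

On the next arc, \eqref{ab} and \eqref{phasex} give $\omega\ge\omega_i+2ax-x^2\ge\omega_i$ as long as $\omega\ge1$. Thus $\omega\ge\omega_i\ge2$ on $J_{2i}$, and then $\omega(s_{i+1})\ge\omega_i+2a-\frac12$. By induction we obtain i), and also
\begin{equation}\label{omegalarge}
\omega\ge4a+\tfrac32\ge\max\{\tfrac{11}2a,\ 4.6\}\qquad\text{in }[r_2,1].
\end{equation}

Next, let $\delta=\omega^{(k+1)}-\omega^{(k)}$. By \eqref{phasex},
\begin{equation}\label{difference}
\frac{d\delta}{dx}=(-1)^{k+1}4\sigma+\frac{b\,\delta}{\omega^{(k)}\omega^{(k+1)}},
\end{equation}
with $\delta(0)=0$ if $k$ is odd and $\delta(1)=0$ if $k$ is even. In both cases $\delta\ge0$. It follows that $t_k=\int_0^1\sigma/\omega^{(k)}$ and $a_k$ are nonincreasing. Moreover, by \eqref{phasex},
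\begin{equation}\label{increment}
|M_j^{-2}-\hat M_i^{-2}|=\int_0^1\frac{2\sigma}{\omega M^2}\,dx=\frac{2a_k}{\omega_jM_j^2},
\end{equation}
which is the identity in ii).

On both arcs of $I_i$ we have $\omega M^2=\hat\omega_i\hat M_i^2\exp\int_x^1b/\omega^2$. For a given $x$, this is smaller on the outer arc. Taking $x=0$ we get $\gamma_i\le e^{d_i}$. From \eqref{increment} we get $M_i^{-2}-\hat M_i^{-2}\ge\hat M_i^{-2}-M_{i-1}^{-2}$. This proves iii).

Finally, let $k\ge4$. Then $t_k\le2/11$ by \eqref{omegalarge}. By \eqref{difference} and \eqref{omegalarge}, $\delta\le4\int_x^1\sigma$ for even $k$, and $\delta\le4e^{1/21}\int_0^x\sigma$ for odd $k$. Hence $\omega^{(k+2)}-\omega^{(k)}\le4e^{1/21}a\le\omega^{(k)}$, and so $t_k\le2t_{k+2}$.
\end{proof}

The central nodal region needs a separate estimate. Set
\[
Q=\frac{\langle u^p\rangle}{\langle u\rangle}.
\]

\begin{prop}\label{central}
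For every $p>1$ we have $Q\ge Y_1$. If $p\le3$, then $\omega_1\ge4/\sqrt3$ and
\[
\frac Q{Y_1}\ge\begin{cases}1+0.044\beta&\text{for }1<p\le2,\\ 1+0.038\beta&\text{for }2\le p\le3.\end{cases}
\]
\end{prop}

\begin{proof}
On the ball $\{|x|<r_1\}$, the function $U=u/M_1$ takes values in $[0,2]$, by Proposition \ref{phase} i). We have $\langle U^{p+1}\rangle=1$ by \eqref{poho}, and $\langle U^p\rangle=2/\omega_1$ because $\int_0^{r_1}u^pr\,dr=c_1$.

The quotient $|u'|/r=r^{-2}\int_0^ru^ps\,ds$ decreases in $I_1$. Therefore the distribution of $U$ with respect to normalized area has a nonincreasing density $f$ on $(0,\infty)$. Following Khinchine, consider the probability measure $d\nu=-w\,df(w)$, which is supported in $[0,2]$. It satisfies $\int w^kd\nu=(k+1)\langle U^k\rangle$ for $k\ge0$. In particular $\int w^{p+1}d\nu=p+2$, and so
\[
\frac{p+2}2\le\int w^pd\nu\le(p+2)^{\frac p{p+1}}.
\]
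This means that
\begin{equation}\label{omega1}
2(p+1)(p+2)^{-\frac p{p+1}}\le\omega_1\le\frac{4(p+1)}{p+2}.
\end{equation}
The derivative of the left-hand side has the sign of $\frac{2(p+1)}{p+2}-\log(p+2)$, a decreasing function of $p$. Its minimum over $[1,3]$ is thus attained at an endpoint, and equals $4/\sqrt3$.

Let $p\ge5$. Since $\int_0^{r_1}ur\,dr=\frac12\int_0^{r_1}r^2|u'|\,dr\le c_1r_1^2/4$, we get from \eqref{omega1}
\[
\frac Q{Y_1}\ge\frac4{r_1^2Y_1}=\frac{2(p+1)}{\omega_1^2}\ge\frac{(p+2)^2}{8(p+1)}\ge1.
\]

Now let $p\le5$. Put $w_0=(p+2)^{1/(p+1)}$ and $V=2/w_0$. By Taylor's formula, for $0\le\tau\le V$,
\[
\tau-\tau^p+\frac\beta{p+1}(\tau^{p+1}-1)=p\beta\int_1^\tau s^{p-2}(s-1)(\tau-s)\,ds\le\beta e_p\,\tau^p,
\qquad e_p=\frac{p(V-1)^3}{6V^{\min\{p,2\}}}.
\]
Here we used that the integral is nonpositive for $\tau\le1$. We take $\tau=w/w_0$ and integrate with respect to $\nu$. The term containing $\tau^{p+1}-1$ drops out, and we find
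\[
\frac Q{Y_1}=\frac2{p+1}\,\frac{\int w^pd\nu}{\int w\,d\nu}\ge\frac{2w_0^\beta}{(p+1)(1+\beta e_p)}.
\]
Consequently,
\begin{equation}\label{logQ}
\frac1\beta\log\frac Q{Y_1}\ge\frac{\chi(\beta)}{2+\beta}-e_p,\qquad
\chi(\beta)=\log(3+\beta)-\frac{2+\beta}\beta\log\Big(1+\frac\beta2\Big).
\end{equation}
We have $\chi(0^+)=\log3-1>0.098$, and $\chi'\ge\frac1{3+\beta}-\frac1{4+\beta}$ by \eqref{elem}. Hence
\[
\chi(\beta)\ge0.098+\log\frac{4(3+\beta)}{3(4+\beta)}\ge0.098+\frac\beta{4(3+\beta)}.
\]
So $\chi/(2+\beta)$ is at least $0.049$ for $\beta\le2$, and at least $0.04$ for $\beta\le4$. On the other hand, $V$ increases with $p$. For $p$ in $(1,2]$, $[2,3]$, $[3,5]$ we have respectively $V\le1.26$, $1.34$, $1.45$, and therefore $e_p\le0.005$, $0.011$, $0.037$. Inserting these bounds in \eqref{logQ} completes the proof.
\end{proof}

Formula \eqref{lowE} defines $\uY_i$ for $i\ge2$. For the central region we define
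\begin{equation}\label{lowY1}
\uY_1=Q+\kappa Y_1,\qquad\kappa=\frac{\beta(8+\beta)}{(3+\beta)(14+\beta)}.
\end{equation}
The last result of this section relates three consecutive nodal regions.

\begin{prop}\label{triple}
Let $i$ be even, $2\le i\le K-1$. Then
\begin{align}
\uY_{i-1}-\hat Y_i&>\gamma_i(\hat Y_i-\uY_{i+1}),\label{T1}\\
\uY_{i-1}-\hat Y_i&\ge\frac{1+\gamma_i}2(Y_{i-1}-\hat Y_i).\label{T2}
\end{align}
\end{prop}

\begin{proof}
We proceed in four steps.

\medskip
\noindent\textbf{Step 1:} \emph{a single annulus.} Let $l\ge2$, and write $\gamma=\gamma_l$, $d=d_l$, $k=2l-2$. By \eqref{lowE},
\begin{equation}\label{xi}
\xi_l:=\log\frac{\underline M_l}{M_l}=\int_0^d\frac{d\tau}{1+\gamma e^{(p+1)\tau}}.
\end{equation}
The number $C_ld/(1+\gamma)$ is a convex combination of $C_{l-1}t_k$ and $C_lt_{k+1}$. Using Proposition \ref{phase} ii) and $\tau\le\sinh\tau\le\tau e^{\tau^2/6}$, we get
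\begin{equation}\label{twosided}
a_{k+1}\hat M_le^{-t_k^2/6}\le\frac{C_ld}{1+\gamma}\le a_k\hat M_l.
\end{equation}
Let $\eta=d-\xi_l=\log(M_{l-1}/\underline M_l)$. Since $\gamma>1$, we have $\eta\ge d/2$ and
\[
\eta\le\frac\gamma{1+\gamma}\int_0^d\Big(1+\tanh\frac{(p+1)\tau}2\Big)d\tau
\le\frac{\gamma d}{1+\gamma}\Big(1+\frac d2\Big)\Big(1+\frac{\beta d}4\Big).
\]
Now $1-e^{-\beta\eta}\le\beta\eta/(1+\beta d/4)$ by \eqref{elem}, and $1+d/2\le e^{t_k}=M_{l-1}/\hat M_l$. Together with \eqref{twosided}, this yields
\begin{equation}\label{outer}
C_{l-1}(Y_{l-1}-\uY_l)\le\beta a_{2l-2}M_{l-1}Y_{l-1}.
\end{equation}

\medskip
\noindent\textbf{Step 2:} \emph{reduction.} Set
\[
\Theta=\frac{\uY_{i-1}}{Y_{i-1}},\qquad t=t_{2i-2},\qquad\alpha=\frac{a_{2i-2}}{\omega_{i-1}}=e^t\sinh t.
\]
Proposition \ref{phase} ii) gives the last equality, and also $\gamma_i\sinh t_{2i-1}\le\sinh t$. Hence $\gamma_i(\hat Y_i-Y_i)\le\beta\hat Y_i\sinh t$. By \eqref{outer} with $l=i+1$, we have $\gamma_i(Y_i-\uY_{i+1})\le\beta\alpha e^{-pd_i}Y_{i-1}$. Thus \eqref{T1} follows from
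\begin{equation}\label{R1}
\Theta-1>\EE+\beta\alpha e^{-pd_i},\qquad\EE=e^{-\beta t}(1+\beta\sinh t)-1,
\end{equation}
while \eqref{T2} is equivalent to
\begin{equation}\label{R2}
\Theta-1\ge\frac{\gamma_i-1}2(1-e^{-\beta t}).
\end{equation}
We shall see that $t\le3/8$ in all cases. Since $\EE\le\beta e^{-\beta t}(\sinh t-t-\beta t^2/2)$, this implies
\begin{equation}\label{error}
\EE\le0.17\beta t^3\quad\text{for all }\beta>0,\qquad\EE\le0\quad\text{for }\beta\ge\tfrac14.
\end{equation}

\medskip
\noindent\textbf{Step 3:} \emph{the case $i\ge4$.} We use Step 1 with $l=i-1$, so that $k\ge4$ and $t=t_{k+2}$. By Proposition \ref{phase},
\[
2t\le d\le\tfrac4{11},\qquad d\le2d_i,\qquad t_{k+1}\ge\frac d3,\qquad\frac{t_k^2}6\le\frac d{48},\qquad\gamma,\gamma_i\le e^d\le1.44.
\]
As $\gamma e^d\le3$, we have $1+\gamma e^d\le(1+\gamma)e^{3d/4}$. The integrand in \eqref{xi} is convex, so by \eqref{twosided}
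\[
\xi_l\ge\frac d{1+\gamma e^{(p+1)d/2}}
\ge\alpha\exp\Big(t_{k+1}-\frac{t_k^2}6-\frac{3d}4-\frac{\beta d}2\Big)
\ge\alpha e^{-pd/2}e^{d/16}.
\]
Since $\Theta-1\ge\beta\xi_l$ and $\alpha\ge t$, we obtain
\[
\Theta-1-\beta\alpha e^{-pd_i}\ge\beta\alpha e^{-pd/2}\frac d{16}\ge\frac{\beta t^2}8e^{-pd/2}>0.
\]
If $\beta\le1/4$, then $e^{-pd/2}\ge3/4$, and this lower bound exceeds $0.17\beta t^3$. By \eqref{error}, inequality \eqref{R1} holds for all $\beta$.

Applying Chebyshev's and Jensen's inequalities to \eqref{xi}, we also find
\[
\Theta-1\ge\frac\beta{1+\gamma}\int_0^de^{-2\tau}e^{-\beta\tau}d\tau\ge\frac{e^{-d}}{1+\gamma}(1-e^{-\beta d})\ge0.28\,(1-e^{-\beta t}).
\]
As $(\gamma_i-1)/2\le0.22$, this proves \eqref{R2}.

\medskip
\noindent\textbf{Step 4:} \emph{the case $i=2$.} Now $\Theta-1=(Q/Y_1-1)+\kappa\ge\kappa$. Let $y=2\alpha=e^{2t}-1$. By \eqref{ab}, Proposition \ref{phase} i) and Chebyshev's inequality,
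\[
y\le\frac{2a}{\omega_1}\int_0^1\exp\Big(\frac{p+1}{p+3}\,\frac{x^2}{\omega_1^2}\Big)dx.
\]
The exponential series gives $\int_0^1e^{x^2/4}dx<1.1$ and $\int_0^1e^{x^2/8}dx<1.0433$. Recall that $\omega_1\ge2$, and that $\omega_1\ge4/\sqrt3$ if $p\le3$. Hence, by \eqref{ab},
\begin{equation}\label{ybound}
y\le1.1\quad\text{for all }p,\qquad y\le0.71\Big(1+\frac\beta{10}\Big)\quad\text{for }p\le3.
\end{equation}
In particular $t\le3/8$. Proposition \ref{phase} iii) gives $e^{2d_2}\ge1+2y$, that is, $e^{2t_3}\ge\frac{1+2y}{1+y}$. Therefore
\[
\gamma_2\le\frac{\sinh t_2}{\sinh t_3}\le\sqrt{1+2y}<1.8,\qquad
\alpha e^{-pd_2}\le h(y):=\frac y2(1+2y)^{-p/2}.
\]
By \eqref{elem}, the right-hand side of \eqref{R2} is at most $12\beta/(80+15\beta)$. This is less than $\kappa$, because $3\beta^2-4\beta+136>0$. So \eqref{R2} holds.

It remains to prove \eqref{R1}. Note that $\kappa\ge\frac{4\beta}{7(3+\beta)}$. If $p\ge3$, then $\EE\le0$. Maximizing over $\beta$ and using \eqref{elem} and \eqref{ybound}, we get
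\[
\beta h(y)\le\frac y{e\sqrt{1+2y}\,\log(1+2y)}\le\frac{1+y}{2e\sqrt{1+2y}}<0.22<\frac8{35}\le\kappa,
\]
as required.

If $p\le3$, then $y\le0.852$, so $t\le0.3082$ and $\EE\le0.005\beta$. The function $h$ is increasing in $[0,1]$ and $h(y)/y$ is decreasing. Thus
\[
h(y)\le\Big(1+\frac\beta{10}\Big)h(0.71)\le0.2283\,e^{0.1\beta-0.44\beta}\le0.2283\,\frac3{3+\beta}.
\]
Since $0.2283-\frac4{21}<0.038$, it follows that
\[
\EE+\beta h(y)-\kappa\le\beta\Big(0.005+0.038\,\frac3{3+\beta}\Big).
\]
The right-hand side is at most $0.043\beta$, and it is at most $0.034\beta$ when $p\ge2$. By Proposition \ref{central}, it is smaller than $Q/Y_1-1$. This proves \eqref{R1}.
\end{proof}

\section{Spectral analysis}\label{spectral}

We begin with the one-dimensional problem. Let $S$ be the increasing solution of
\[
S''+S^p=0\quad\text{in }(0,\ell),\qquad S(0)=0,\quad S(\ell)=1,\quad S'(\ell)=0,
\]
where $\ell$ is determined by these conditions. Then $S'^2=P(S)$, with $P(x)=\frac2{p+1}(1-x^{p+1})$. The linearized operator at $S$ is
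\[
Hg=-g''-pS^\beta g.
\]
Let $-\Lambda$ be its first eigenvalue with Neumann conditions at both ends.

\begin{lem}\label{moments}
We have $\int_0^\ell S^{p+1}\le(1-\kappa)\int_0^\ell S^2$ and $\Lambda>1$. If $p\le4/3$, then $\Lambda\ge p2^{-\beta}$.
\end{lem}

\begin{proof}
Let $F(s)=\Gamma(s+1)/\Gamma(s+\frac12)$. Taking $S^{p+1}$ as the variable of integration, we see that $(k+1)\int_0^\ell S^k=\mathrm{const}\cdot F(\frac{k+1}{p+1})$ for $k\ge0$. The integral formula for the digamma function gives
\[
(\log F)'(s)=\int_0^\infty\frac{e^{-(s+1/4)\tau}}{2\cosh(\tau/4)}\,d\tau\le\frac1{2(s+1/4)}.
\]
Hence
\[
\frac{\int S^{p+1}}{\int S^2}\le\frac3{3+\beta}\sqrt{\frac{14+5\beta}{14+\beta}}\le\frac3{3+\beta}\cdot\frac{14+3\beta}{14+\beta}=1-\kappa.
\]
The same formula shows that $(\log F)'$ is convex, and its value at $\frac12$ is $2-2\log2$. Using a constant test function in the Rayleigh quotient, we get
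\[
\log\Lambda\ge\log F\Big(\frac p{p+1}\Big)-\log F\Big(\frac1{p+1}\Big)\ge\frac{2\beta}{p+1}(1-\log2)>0.
\]
If $p\le4/3$, this lower bound is at least $\log p-\beta\log2$, since $\log p-\frac{2\beta}{p+1}\le\frac{\beta^3}{12}\le\frac{\beta^2\log2}{p+1}$.
\end{proof}

We next consider $H$ with the boundary conditions $g(0)=g'(\ell)=0$. For $m>\beta$ we have $(H+m)S\ge(m-\beta)S$, so $H+m$ has a positivity preserving inverse. Define $G=G(\cdot\,;m)$ on $[0,1]$ by
\[
G(S)=g:=(H+m)^{-1}S.
\]
Near $\ell$, both $g$ and $S$ are smooth and even about $\ell$, and $S''(\ell)\ne0$. Hence $G\in C^2[0,1]$. We extend $G$ to $[0,\infty)$ by its tangent line at $1$, and put
\[
\NN_G(x)=x^pG'+(m-px^\beta)G-x.
\]
The equation for $g$ says that $\NN_G=PG''$ in $[0,1]$.

\begin{prop}\label{resolvent}
We have the following.
\begin{itemize}
\item[i)] $G$ is convex, $G''\not\equiv0$ in $[0,1]$, and $\NN_G\le0$ in $[1,\infty)$.
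\item[ii)] Given $\mu>0$, the function $z(Y)=Y^{-1}G'(0;\mu/Y)$ is nondecreasing and convex in $(0,\mu/\beta)$. Moreover,
\[
0<z(Y)\le\frac1{\mu-\beta(1-\kappa)Y},\qquad z'(Y)\le\frac{\beta z(Y)}{\mu-\beta Y}.
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $\zeta=g/S>0$ and $W=Sg'-S'g=S^2\zeta'$. Then $W(0)=W(\ell)=0$ and
\begin{equation}\label{wronskian}
W'=S^2\big[(m-\beta S^\beta)\zeta-1\big].
\end{equation}
On a maximal interval where $W<0$ the bracket would be decreasing. This is impossible, because $W$ vanishes at both ends of such an interval. So $\zeta$ is nondecreasing, and therefore so is $j(x)=p\beta x^{p-2}G(x)=p\beta x^\beta\,G(x)/x$ in $(0,1]$.

Now let $T=S'g''-S''g'=S'^3G''(S)$. This function vanishes at $0$ and at $\ell$. Differentiating the equations for $g$ and $S$, we find in $(0,\ell)$
\[
\frac{T'}{S'^2}=mG'(S)-j(S)-1,\qquad\Big(\frac{T'}{S'^2}\Big)'=\frac{mT}{S'^2}-j'(S)S'.
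\]
The second identity rules out a negative minimum of $T$. Hence $G''\ge0$. Also $G''\not\equiv0$, since no multiple of $S$ solves the equation for $g$.

In $[0,1]$ we have $\NN_G\ge0=\NN_G(1)$. Thus
\[
mG'(1)-j(1)-1=\NN_G'(1^-)-G''(1^-)\le0.
\]
For $x>1$ we have $\NN_G'=mG'(1)-j-1$, and $j$ is still nondecreasing because $G$ is convex and $G(0)=0$. So $\NN_G\le0$ in $[1,\infty)$, and i) is proved.

To prove ii), let $R=(\mu+YH)^{-1}$, so that $z=(RS)'(0)/S'(0)$. We have
\[
HS=-\beta S^p,\qquad H(S^p)=-p\beta S^{p-2}S'^2\in L^1(0,\ell),
\]
and both $S$ and $S^p$ satisfy the boundary conditions. Since $R$ has a continuous nonnegative kernel,
\[
\partial_Y(RS)=\beta R^2S^p\ge0,\qquad\partial_Y^2(RS)=2p\beta^2R^3(S^{p-2}S'^2)\ge0.
\]
These functions vanish at $0$, so $z'\ge0$ and $z''\ge0$. The bound on $z'$ follows from $RS^p\le RS\le S/(\mu-\beta Y)$. Finally, integrating \eqref{wronskian} and using Lemma \ref{moments}, we get
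\[
\int S^2=\int S^2(m-\beta S^\beta)\zeta\ge\zeta(0)\big(m-\beta(1-\kappa)\big)\int S^2.
\]
As $\zeta(0)=G'(0)>0$, this is the bound on $z$.
\end{proof}

We need an analogous result for the positive Neumann eigenfunction associated with $-\Lambda$. Write it as $\Psi(S)$, with $\Psi(1)=1$. Then $\Psi\in C^2[0,1]$ and $\Psi'(0)=0$. We extend $\Psi$ by its tangent line at $1$, and set
\[
\NN_\Psi(x)=x^p\Psi'+(\Lambda-px^\beta)\Psi,
\]
so that $\NN_\Psi=P\Psi''$ in $[0,1]$.

\begin{prop}\label{ground}
The function $\Psi$ is convex and nondecreasing, and $\NN_\Psi\le0$ in $[1,2]$.
\end{prop}

\begin{proof}
Write $\NN=\NN_\Psi$ and $\Pi(y)=p\beta y^2-p\Lambda y+\Lambda^2$. For $x\ne0,1$,
\begin{equation}\label{Nprime}
\NN'=x^p\Psi''+x^{-p}\big(\Lambda\NN-\Pi(x^\beta)\Psi\big).
\end{equation}
If $p>4/3$, then $\Pi$ is positive everywhere. If $p\le4/3$, then $\Pi$ is decreasing in $[0,3\Lambda/2]$, which contains $[0,2^\beta]$, and $\Pi(\Lambda)=\beta^2\Lambda^2>0$. Since $\Lambda>1$, in both cases $\Pi>0$ in $[0,1]$.

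Letting $x\to1^-$ in \eqref{Nprime} gives $3\Psi''(1^-)=\Pi(1)>0$. So $\NN>0$ immediately to the left of $1$. At a zero of $\NN$ in $(0,1)$ we would have $\Psi''=0$, and hence $\NN'<0$. This cannot happen at the last such zero. Thus $\Psi''>0$ in $(0,1)$, and $\Psi'\ge0$.

For $x>1$, \eqref{Nprime} shows that the derivative of $\NN\exp(-\Lambda\int_1^x\tau^{-p}d\tau)$ has the sign of $-\Pi(x^\beta)$. As $\NN(1)=0$, this finishes the proof when $p>4/3$. If $p\le4/3$, that sign changes at most once in $[1,2]$, from negative to positive. So it suffices to check that $\NN(2)\le0$.

Put $\tau=2^{-\beta}$, $A=p(1-\tau)$ and $s=\Psi'(1)=p-\Lambda$. By Lemma \ref{moments}, $0\le s\le A$. Since $A\ge1-\tau$,
\[
\tau\NN(2)=2s-(A+s\tau)(1+s)\le s(2-\tau-A)-A\le s-A\le0.\qedhere
\]
\end{proof}

We now turn to the operator $L=-\Delta-p|u|^\beta$ in $\Omega$. Let $-\mu$ be its first eigenvalue. The corresponding eigenfunction $\varphi>0$ is radial, and we write $\varphi_j=\varphi(r_j)$. Taking as a test function the restriction of $u$ to its first nodal region, and using H\"older's inequality and \eqref{poho}, we obtain in every dimension $N\ge2$
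\begin{equation}\label{mu}
\mu\ge\beta\frac{\langle u^{p+1}\rangle}{\langle u^2\rangle}>\beta\langle u^{p+1}\rangle^{\frac\beta{p+1}}\ge\beta Y_1.
\end{equation}

\begin{thm}\label{monotone}
Let $N=2$. Then $\varphi$ is nonincreasing in $I_1$. For $2\le i\le K$ and $0\le\rho<\hat M_i$, the points $r_\pm(\rho)\in\overline I_i$ satisfy
\[
\varphi(r_+)\le\varphi(r_-),\qquad\varphi_i\,\varphi(r_-)\le\varphi_{i-1}\,\varphi(r_+).
\]
\end{thm}

\begin{proof}
Let $M_*=(\mu/\Lambda)^{1/\beta}$ and $A_i=\max\{M_*,M_i\}$. Define $\psi=\Psi(|u|/A_i)$ in $\overline I_i$ for $1\le i\le K$. Since $\Psi'(0)=0$, this is a positive $C^1$ function on $[0,1]$, and it is piecewise $C^2$. By Proposition \ref{phase} i), $|u|/A_i\le2$ in $I_i$. We compute in $I_i$
\[
(L+\mu)\psi=(\mu-\Lambda A_i^\beta)\Psi+
\begin{cases}
-\dfrac{2(M^{p+1}-A_i^{p+1})}{(p+1)A_i^2}\,\Psi''&\text{if }|u|<A_i,\\[8pt]
A_i^\beta\NN_\Psi&\text{if }|u|>A_i,
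\end{cases}
\]
where $\Psi$, $\Psi''$ and $\NN_\Psi$ are evaluated at $|u|/A_i$.

Where $M\ge M_*$ we have $M\ge A_i\ge M_*$, and so $(L+\mu)\psi\le0$ by Proposition \ref{ground}. Where $M<M_*$ we have $A_i=M_*>|u|$, and so $(L+\mu)\psi\ge0$. The function $\Phi=r(\psi'\varphi-\psi\varphi')$ satisfies $\Phi'=-r\varphi\,(L+\mu)\psi$. As $M$ decreases, $\Phi$ is first nondecreasing and then nonincreasing. Since $\Phi(0)=0$ and $\Phi(1)\ge0$, we conclude that $\Phi\ge0$.

Thus $\varphi/\psi$ is nonincreasing in $[0,1]$. All the assertions follow, because $\psi$ is nonincreasing in $I_1$, and $\psi(r_-)=\psi(r_+)$ at every level $\rho$, including $\rho=0$.
\end{proof}

For $1\le i\le K$ we measure the contribution of the $i$-th nodal region by
\begin{equation}\label{Zi}
Z_i=\frac1{c_{i-1}\varphi_{i-1}+c_i\varphi_i}\int_{I_i}|u|\,\varphi\,r^{N-1}dr.
\end{equation}
The denominator is positive since $K\ge2$. By \eqref{mu}, the function $z$ of Proposition \ref{resolvent} is defined in $(0,Y_1]$. From now on we replace it, for $Y>Y_1$, by its tangent line at $Y_1$. It is then nondecreasing and convex in $(0,\infty)$.

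\begin{thm}\label{comparison}
In every dimension $N\ge2$,
\begin{equation}\label{order}
Z_j>z(Y_j)\ge Z_{j+1},\qquad1\le j\le K-1.
\end{equation}
If $N=2$, then moreover
\begin{align}
Z_i&\ge z(\uY_i),&&1\le i\le K,\label{lower}\\
Z_i&\le z\Big(\hat Y_i+\frac{q_i-1}{q_i+1}(Y_{i-1}-\hat Y_i)\Big),&&2\le i\le K-1,\label{upper}
\end{align}
where $q_i=\varphi_{i-1}/\varphi_i\ge1$.
\end{thm}

\begin{proof}
\noindent\textbf{Step 1:} \emph{proof of \eqref{order}.} For $0<A\le M_1$ set
\[
G_A(\rho)=A^{1-\beta}G(\rho/A;\mu A^{-\beta}),\qquad E^A=\frac{A^{p+1}}{p+1}.
\]
Then $G_A(0)=0$ and $G_A'(0)=z(A^\beta)$. In each $I_i$,
\[
(L+\mu)G_A(|u|)=|u|+
\begin{cases}
-2(E-E^A)G_A''(|u|)&\text{if }|u|<A,\\
A\,\NN_G(|u|/A)&\text{if }|u|>A.
\end{cases}
\]
We multiply by $\varphi r^{N-1}$ and integrate by parts over $I_i$. Since $(L+\mu)\varphi=0$, Proposition \ref{resolvent} i) gives
\begin{equation}\label{key}
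(c_{i-1}\varphi_{i-1}+c_i\varphi_i)\big(Z_i-z(A^\beta)\big)\ge2\int_{I_i}(E-E^A)\,G_A''(|u|)\,\varphi\,r^{N-1}dr,
\end{equation}
with equality if $A\ge\hat M_i$.

Choose $A=M_j$. In $I_j$ we have $E>E^A$, and $|u|$ takes every value in $(0,A)$. As $G_A''\ge0$ and $G_A''\not\equiv0$, we get $Z_j>z(Y_j)$. In $I_{j+1}$ we have $E<E^A$, and equality holds in \eqref{key}. So $Z_{j+1}\le z(Y_j)$.

\medskip
\noindent\textbf{Step 2:} \emph{the annuli.} Let $N=2$ and $i\ge2$. With $\rho=|u|$ as the variable, the integral in \eqref{key} becomes
\begin{equation}\label{bylevels}
\int_0^{\hat M_i}G_A''(\rho)\Big[(E_--E^A)D_-\varphi(r_-)+(E_+-E^A)D_+\varphi(r_+)\Big]d\rho.
\end{equation}
Take first $A=\underline M_i$. Then $E_-\ge E^A$, and $\varphi(r_-)\ge\varphi(r_+)$ by Theorem \ref{monotone}. So the bracket is nonnegative by Proposition \ref{levels}. This proves \eqref{lower} for $i\ge2$.

Now let $i\le K-1$, $q=q_i$, $\theta=\frac{q-1}{q+1}$ and $y=E_-/\hat E_i\ge1$. Consider the mean of $E_-$ and $E_+$ with weights $D_-\varphi(r_-)$ and $D_+\varphi(r_+)$. By Theorem \ref{monotone}, it does not exceed the mean with weights $qD_-$ and $D_+$. By Proposition \ref{levels}, which gives in particular $D_+/D_-\ge y$, we have
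\[
\frac{qD_-E_-+D_+E_+}{qD_-+D_+}\le\hat E_i+\frac{(q-1)(E_--\hat E_i)}{q+D_+/D_-}\le\hat E_i\,\frac{qy+1}{q+y}\le\hat E_i\,y^\theta\le\hat E_i^{1-\theta}E_{i-1}^\theta.
\]
The third inequality holds because
\[
y\frac d{dy}\log\frac{qy+1}{q+y}=\frac{q^2-1}{q^2+1+q(y+1/y)}\le\theta.
\]
Hence the bracket in \eqref{bylevels} is nonpositive for $A=\hat M_i^{1-\theta}M_{i-1}^\theta$. For this $A$ equality holds in \eqref{key}, so
\[
Z_i\le z(\hat Y_i^{1-\theta}Y_{i-1}^\theta)\le z\big((1-\theta)\hat Y_i+\theta Y_{i-1}\big).
\]
This is \eqref{upper}.

\medskip
\noindent\textbf{Step 3:} \emph{the central disc.} Multiplying $(L+\mu)u=\mu u-\beta u^p$ by $\varphi r$ and integrating over $I_1$, we get
\[
0<\frac1{Z_1}=\mu-\beta\,\frac{\int_{I_1}u^p\varphi\,r\,dr}{\int_{I_1}u\varphi\,r\,dr}\le\mu-\beta Q.
\]
The last step is Chebyshev's inequality for the nonincreasing functions $u^\beta$ and $\varphi$ and the measure $ur\,dr$. Since $Q\ge Y_1$, Proposition \ref{resolvent} ii) gives $z'(Y_1)\le\beta z(Y_1)Z_1$. The same proposition and \eqref{lowY1} then yield
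\[
Z_1-z(Y_1)=z(Y_1)Z_1\Big(\frac1{z(Y_1)}-\frac1{Z_1}\Big)
\ge\beta z(Y_1)Z_1\big(Q-(1-\kappa)Y_1\big)\ge z'(Y_1)(\uY_1-Y_1).
\]
As $\uY_1>Y_1$, this is \eqref{lower} for $i=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{positive}]
The sign of $u$ in $I_i$ is $(-1)^{i-1}$, and $c_0=\varphi_K=0$. So \eqref{Zi} gives
\begin{equation}\label{sum}
\int_0^1u\,\varphi\,r^{N-1}dr=\sum_{j=1}^{K-1}(-1)^{j-1}X_j,\qquad X_j=c_j\varphi_j(Z_j-Z_{j+1}).
\end{equation}
Each $X_j$ is positive by \eqref{order}. This proves the theorem when $K=2$, in every dimension $N\ge2$.

Let $N=2$ and $K\ge3$. It is enough to show that $X_{i-1}>X_i$ for every even $i\le K-1$. Write $q=q_i$, $\gamma=\gamma_i$, and let $\overline Y$ be the argument of $z$ in \eqref{upper}. Since $q,\gamma\ge1$, we have $\frac{q+\gamma}{q+1}\le\frac{1+\gamma}2$. Adding $q-1$ times \eqref{T2} to \eqref{T1}, we therefore obtain
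\[
q(\uY_{i-1}-\hat Y_i)+\gamma(\uY_{i+1}-\hat Y_i)>(q-1)\frac{q+\gamma}{q+1}(Y_{i-1}-\hat Y_i)=(q+\gamma)(\overline Y-\hat Y_i).
\]
In other words,
\[
\frac{q\uY_{i-1}+\gamma\uY_{i+1}}{q+\gamma}>\overline Y.
\]
The function $z$ is strictly increasing: in the notation of the proof of Proposition \ref{resolvent}, $z'=\beta(R^2S^p)'(0)/S'(0)$ in $(0,Y_1]$, and this is positive by Hopf's lemma. Using \eqref{lower}, the convexity of $z$ and \eqref{upper}, we get
\[
\frac{qZ_{i-1}+\gamma Z_{i+1}}{q+\gamma}\ge z\Big(\frac{q\uY_{i-1}+\gamma\uY_{i+1}}{q+\gamma}\Big)>z(\overline Y)\ge Z_i.
\]
Hence
\[
X_{i-1}-X_i=c_{i-1}\varphi_i\big[qZ_{i-1}+\gamma Z_{i+1}-(q+\gamma)Z_i\big]>0,
\]
and the sum in \eqref{sum} is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{positive}, the solution $u_{p,K}$ satisfies the hypothesis of Proposition \ref{base}, which gives the blowup statement. For $N\ge2$ and $1<p<p_S$ we then have $u_{p,2}\in\G$, while $\lambda u_{p,2}\notin\G$ for $\lambda<1$ close to $1$. So $\G$ is not star-shaped with respect to $0$. As $0\in\G$, it is not convex either.
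\end{proof}

\end{document}
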